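\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{property}{Property}
\newtheorem{lemma}{Lemma}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Ev}{\mathcal{E}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Lo}{L^{\mathrm{opt}}}
\newcommand{\lo}{\lambda^{\mathrm{opt}}}
\newcommand{\ho}{h^{\mathrm{opt}}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\title{GLRT-Optimal Noncoherent Lattice Decoding\\ in Linear Expected Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a block of $T$ square QAM or PAM symbols, received over an unknown
complex fading channel, can be detected in $O(T)$ expected time. The output
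always maximizes the metric of the generalized likelihood ratio test (GLRT)
exactly. The time bound is optimal and holds uniformly over the codeword, the
channel gain and the noise level. Its leading constant does not depend on the
constellation. Earlier exact methods have at least quadratic complexity. For PAM
over real channels we obtain linear time on every input. We also find the correct
order of the search bound of Ryan, Collings and Clarkson. Finally, we show that a
detector for complex channels with worst-case time $O(T^{2-\epsilon})$ would find
$k$-term arithmetic progressions with the same exponent for every $k$.
\end{abstract}

\section{Introduction}

When a fading channel is constant over a block of $T$ symbols, a receiver can
dispense with training and estimate the channel and the data jointly. The
resulting rule is the generalized likelihood ratio test (GLRT) \cite{Warrier}. A
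receiver that knows the channel needs only $O(T)$ operations, since it rounds
each sample separately. This paper asks how much more computation is needed when
the channel is unknown.

For PSK the answer is a constant factor. The $O(T\log T)$ algorithms of
\cite{Mackenthun,Sweldens} were improved to $O(T)$ by bucket sorting in
\cite{PSK}. With several amplitude levels, both the gain and the phase must be
searched. A general polynomial-time approach was given in \cite{Motedayen}. Ryan,
Collings and Clarkson \cite{RCC} bounded the search region and obtained complexity
$O(T^3)$ for QAM and PAM over complex channels, and $O(T\log T)$ for PAM over real
channels. McKilliam, Ryan, Clarkson and Collings \cite{MRCC} reduced the QAM
complexity to $O(T^2\log T)$, which is the best published bound that we know of.
Maximum-likelihood PAM detection in Rayleigh fading was treated in \cite{PEK}.

These QAM detectors enumerate the cells formed by order $T$ lines in the plane of
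inverse channel estimates. The same principle is used in fixed-rank quadratic
optimization \cite{AFLS}. The standard construction of line arrangements
\cite{EOS} removes the logarithm and gives $O(T^2)$. Enumeration cannot go
further, because there can be order $T^2$ cells.

In this paper we give an exact detector for $M^2$-ary QAM and $M$-ary PAM with
expected running time
\[
O(T)+M^{O(1)}T^{23/24},
\]
where the implied constants are absolute (Theorem~\ref{th:main}). The expectation
is over the additive noise alone. The bound therefore holds for every fading law,
every data distribution and every SNR, including SNRs at which detection is
unreliable. The detector discards parts of the plane in sixteen rounds. The main
step in its analysis shows that the noise confines all nearly optimal channel
estimates to a few small discs. That noise separates an optimum from its
competitors is a theme of smoothed analysis \cite{BV}. Our proof uses a change of
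variables in the style of Minty \cite{Minty}.

We also improve two deterministic results of \cite{RCC}. Theorems~1 and~2 of that
paper bound the optimally scaled samples by $M+T-2$ and $M+2T-2$. We show that the
true order is $M+T/M$. For PAM over real channels we reduce the worst-case
complexity to $O(T)$ for fixed $M$.

Finally, we consider complex channels with an arbitrary received vector. Here our
detector takes $O(M^2T^2)$ time, and we do not determine whether the exponent $2$
can be lowered. We prove that lowering it, even for 16-QAM, would give a saving in
the exponent of $k$-term progression detection that is independent of $k$. Truly
subquadratic algorithms for that problem were found only recently, and the saving
in \cite{ALPPW} tends to zero as $k$ grows.

\section{System Model}

\subsection{Signal Model}

Let $M\ge2$ be even, let $T\ge2$, and put $\X'=\{\pm1,\pm3,\ldots,\pm(M-1)\}$. The
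constellation is $\X=\X'$ for PAM and $\X=\X'+i\X'$ for QAM. We write $\chi=1$ for
PAM and $\chi=1+i$ for QAM. The received vector is
\begin{equation}\label{eq:model}
\y=h_0\x_0+\n ,
\end{equation}
where $h_0\in\mathbb C$ and $\x_0\in\X^T$ are arbitrary. The entries of $\n$ are
independent circularly symmetric complex Gaussians of variance $\sigma^2>0$. The
receiver knows neither $h_0$ nor $\sigma$. Statements that involve no probability
hold for every $\y\neq\mathbf 0$.

Arithmetic operations, comparisons, square roots and array accesses have unit
cost. As in \cite{PSK}, so does rounding to an integer. We use rounding only to
obtain symbols, grid sizes and array indices. The letter $C$ denotes a positive
quantity bounded by an absolute power of $M$. It may change from line to line, and
it never depends on $T$, $h_0$, $\x_0$ or $\sigma$.

\subsection{Detection}\label{sec:det}

For $\x\in\X^T$ put $\alpha=\x^\dag\y$ and $\beta=\|\x\|^2$. The GLRT maximizes
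$L(\x)=|\alpha|^2/\beta$, and we call the maximum $\Lo$. Equivalently, it minimizes
\[
F(h)=\min_{\x\in\X^T}\|\y-h\x\|^2 .
\]
The minimum is $\|\y\|^2-\Lo$. It is attained at $\ho=\alpha/\beta$ for any optimal
codeword. We fix one such codeword and set $\lo=1/\ho$.

Following \cite{RCC}, we search over $\lambda=1/h$. Define
\begin{equation}\label{eq:G}
G(\lambda)=\max_{\x\in\X^T}\bigl[2\re(\lambda\alpha)-\beta\bigr],
\qquad D(\lambda)=\Lo|\lambda|^2-G(\lambda).
\end{equation}
The maximum is attained by a nearest neighbor $NN(\lambda\y)$ of $\lambda\y$ in
$\X^T$, and $G(\lambda)/|\lambda|^2=\|\y\|^2-F(1/\lambda)$ for $\lambda\ne0$. Every
codeword satisfies $2\re(\lambda\alpha)-\beta\le L(\x)|\lambda|^2$. Using this, and
substituting the optimal codeword in (\ref{eq:G}), we get
\begin{equation}\label{eq:D}
0\le D(\lambda)\le\Lo|\lambda-\lo|^2 .
\end{equation}
It also follows that every codeword attaining the maximum in (\ref{eq:G}) at $\lo$
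is optimal.

The function $u\mapsto\max_{x\in\X'}(2ux-x^2)$ is even and piecewise linear. Its
slope increases by $4$ at each point of $\mathcal B=\{0,\pm2,\ldots,\pm(M-2)\}$. Let
$w$ range over the nonzero samples $y_t$ and, for QAM, also over the nonzero
$-iy_t$. Then, for an explicit constant $g_0$,
\begin{equation}\label{eq:lines}
G(\lambda)=g_0+\sum_{\ell}|\ell(\lambda)|,\qquad
\ell(\lambda)=2\bigl(\re(\lambda w)-b\bigr),
\end{equation}
with one term for each $w$ and each $b\in\mathcal B$. We identify $\ell$ with the
line on which it vanishes, and call $\omega(\ell)=2|w|$ its \emph{weight}. Thus
$|\ell(\lambda)|=\omega(\ell)\dist(\lambda,\ell)$.

A \emph{description} of a closed square $Q$ consists of the list $\mathcal L(Q)$ of
lines meeting $Q$ and the affine function $A_Q$ for which
$G=A_Q+\sum_{\ell\in\mathcal L(Q)}|\ell|$ on $Q$. Given a description, a \emph{full
search} of $Q$ proceeds as follows. Merge coincident lines and construct their
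arrangement; for $p$ lines this takes $O(p^2)$ time \cite{EOS}. Then walk through
the cells inside $Q$. On each cell $G$ equals $2\re(\lambda\alpha)-\beta$ for some
codeword, and $(\alpha,\beta)$ is updated in constant time when an edge is crossed.
Return the largest $|\alpha|^2/\beta$ and an interior point of its cell. The cost
is $O(1+|\mathcal L(Q)|^2)$. If $\lo\in Q$, then $\lo$ lies in the closure of some
cell, so the search finds an optimal codeword.

\section{Reduced Search Space}

We begin by sharpening the search bounds of \cite{RCC}.

\begin{theorem}\label{th:region}
Let $m=M-1$. Let $d=T-1$ for PAM and $d=2T-1$ for QAM. Then for all $t$,
\[
|\re(\lo y_t)|\le m+\frac{d+\sqrt{d^2+dm^2}}{m}=O(M+T/M).
\]
For QAM the same bound holds for $|\im(\lo y_t)|$. The value $m+(T-1)/m$ occurs, so
the bound is optimal up to an absolute factor.
\end{theorem}
\begin{IEEEproof}
Let $v_0,\ldots,v_d$ be the real parts of the $\lo y_t$, together with the
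imaginary parts for QAM. For $\tau>0$, the inequality $F((1+\tau)\ho)\ge F(\ho)$
gives
\[
\sum_j\bigl[\dist(v_j,(1+\tau)\X')^2-\dist(v_j,\X')^2\bigr]\ge0 .
\]
Suppose that one coordinate has modulus $m+a$ with $a>0$. Its term is at most
$(a-\tau m)^2-a^2$. Any other term is at most $(1+\tau)^2$ if $|v_j|\le(1+\tau)m$,
and is negative otherwise. Hence $2a\tau m\le\tau^2m^2+d(1+\tau)^2$. Taking
$\tau^2=d/(d+m^2)$ gives the bound.

For $\y=(1,0,\ldots,0)$, an optimal codeword has $|x_1|=m|\chi|$ and $|x_t|=|\chi|$
for $t>1$. Then $\lo y_1=x_1(1+(T-1)/m^2)$, which gives the stated value.
\end{IEEEproof}

The dependence on $T$ comes from measuring $\lo$ against the largest sample. It
disappears if we use the average modulus instead. Scaling $\y$ does not change the
optimal codewords, and we call $\y$ \emph{normalized} if $\sum_t|y_t|=T$.

\begin{property}\label{pr:annulus}
If $\y$ is normalized, then $T/4\le\Lo\le M^2T$ and $1/M\le|\lo|<3M$.
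\end{property}
\begin{IEEEproof}
Every codeword has $|\alpha|\le M|\chi|T$ and $\beta\ge|\chi|^2T$. One of
$\sum_t|\re y_t|$ and $\sum_t|\im y_t|$ is at least $T/2$, so some codeword with
entries $\pm\chi$ has $|\alpha|\ge|\chi|T/2$. This bounds $\Lo$. Finally,
$|\lo|^2=\beta/\Lo$ with $T\le\beta\le2M^2T$.
\end{IEEEproof}

In particular, a full search of $Q_0=[-3M,3M]^2$ solves the normalized problem in
$O(M^2T^2)$ time.

Each line is a convex crease in $G$, so the lines close to a nearly optimal point
cannot have much weight. A related margin effect is known in $k$-means clustering
\cite{TV}. Let $W(z,r)$ be the total weight of the lines within distance $r$ of $z$.

\begin{property}\label{pr:margin}
For all $z\in\mathbb C$ and $r>0$, we have $W(z,r)\le18\Lo r+2D(z)/r$.
\end{property}
\begin{IEEEproof}
Let $u$ range over $\{\pm3r,\pm3ir\}$. Since $D\ge0$,
\[
\sum_u\bigl[G(z+u)-G(z)\bigr]\le36\Lo r^2+4D(z).
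\]
By convexity, each line and each pair $\pm u$ contribute a nonnegative amount to the
left side. Let $\ell$ have weight $\omega$ and lie within distance $r$ of $z$. For one
of the two pairs, $|\ell(z+u)-\ell(z-u)|\ge6r\omega/\sqrt2>4r\omega$. Since
$|\ell(z)|\le r\omega$, this line contributes at least $2r\omega$.
\end{IEEEproof}

\section{PAM Detection for Real-Valued Fading Channels}

For real $\y$, Property~\ref{pr:margin} lets us replace the sorting step in the
line search of \cite{RCC} by bucketing, as was done for PSK in \cite{PSK}.

\begin{theorem}\label{th:real}
For every real $\y$, a GLRT-optimal PAM codeword can be found in $O(M^4T)$ time.
\end{theorem}
\begin{IEEEproof}
Normalize $\y$. By symmetry we may assume that all $y_t\ge0$ and that $\lo>0$. Put
$r=1/(20M^3T)$. If a breakpoint $b/y_t$ with $b\ge2$ were within $r$ of $\lo$, it
would be less than $4M$, and its line would have weight at least $1/M$. But
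$W(\lo,r)\le18M^2Tr<1/M$. So there is no such breakpoint, and $NN(\lambda\y)$ is
optimal for one of $\lambda=r,2r,\ldots,3M$.

Start from the all-ones codeword. Passing the breakpoint $b/y_t$ adds $2y_t$ to
$\alpha$ and $4b$ to $\beta$. For each breakpoint in $(0,3M]$, add these increments
to entry $\lceil b/(ry_t)\rceil$ of an array of length $60M^4T$. Running sums give
the metric at every grid point. Return the codeword of the best one.
\end{IEEEproof}

\section{QAM and PAM Detection for Complex-Valued Fading Channels}

In the plane, a grid this fine has order $T^2$ points. We first show that very
little of the plane is competitive, and then give an algorithm that locates the
competitive part.

\subsection{Limiting the Search Space}\label{sec:limit}

For the analysis we scale (\ref{eq:model}) so that $\max(|h_0|,\sigma)=1$. Then
\[
\Pr(|y_t|\le r)\le4r^2\qquad\text{for all }r>0 .
\]
Indeed, we may assume $r\le1/2$. If $\sigma=1$, the density of $y_t$ is at most
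$1/\pi$. If $|h_0|=1$, its density on the disc $|y_t|\le1/2$ is at most
$e^{-1/(4\sigma^2)}/(\pi\sigma^2)\le4/\pi$.

Let $\Ev$ be the event that $\|\n\|^2\le2T\sigma^2$ and
\begin{equation}\label{eq:small}
\#\{t:|y_t|\le r\}\le8r^2T\qquad\text{for }r\in\{1/4,\ 3MT^{-1/48},\ 3MT^{-1/3}\}.
\end{equation}
Chernoff bounds give $\Pr(\Ev^c)=O(\exp(-T^{1/3}))$. On $\Ev$, the normalizing factor
$s=T^{-1}\sum_t|y_t|$ satisfies
\begin{equation}\label{eq:s}
1/8\le s\le3M .
\end{equation}

Let $\mathcal H=\{h:1/(40M)\le|h|\le6M^2\}$, and define the set of nearly optimal
channel estimates
\[
S(\rho)=\{h\in\mathcal H:F(h)\le\min F+\sqrt T\rho^2\}.
\]
Let $N(\rho)$ be the number of points of the grid $\rho\mathbb Z[i]$ within distance
$\rho$ of $S(\rho)$. The discs of radius $\rho$ about these points cover $S(\rho)$.

\begin{theorem}\label{th:few}
For every $\rho\ge1/T$, we have $\Ex[N(\rho)1_{\Ev}]\le C$.
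\end{theorem}
\begin{IEEEproof}
\emph{Step 1: Localization.} Assume $\Ev$. Let $h\in S(\rho)$, and let $\x$ attain
$F(h)$. Since $\min F\le\|\n\|^2$,
\[
\|h\x-h_0\x_0\|\le\sqrt{F(h)}+\|\n\|\le\sqrt T(3\sigma+\rho).
\]
Some coordinate of $h\x-h_0\x_0$ therefore has modulus at most $3\sigma+\rho$. So
$h$ is within $3\sigma+\rho$ of one of the at most $M^4$ points $h_0a/a'$ with
$a,a'\in\X$. This proves the theorem when $\rho\ge\sigma$.

Now let $\rho<\sigma$, and put $\theta=10^{-6}M^{-6}$. By the above, there is a
deterministic family of at most $C$ closed discs, of radius $\theta\sigma$ and with
centers in $\mathcal H$, that covers $S(\rho)$ on $\Ev$. Fix one such disc $U$, with
center $u$. Call $q\in\rho\mathbb Z[i]$ \emph{active} if some $h\in U$ satisfies
\begin{equation}\label{eq:active}
|h-q|\le\rho,\qquad F(h)\le\min_UF+\sqrt T\rho^2 .
\end{equation}
It suffices to bound the expected number of active points by $C$. From here on we
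do not restrict to $\Ev$. An active point has $|q-u|\le2\sigma$, so there are never
more than $O(T^2)$ of them.

\emph{Step 2: A random linear term.} The decision boundaries of the constellation
$u\X$ consist of at most $M-1$ lines in each of two perpendicular directions.
Consider the square of side $\sigma$ centered at the mean of $y_t$ and aligned with
these directions. It contains a square of side $\sigma/M$ whose interior meets no
boundary. Let $v_t$ be the center of the smaller square, and let $B_t$ be the disc
of radius $r=\sigma/(4M)$ about $v_t$.

Let $v\in B_t$ and $h\in U$. The point $v/u$ is at distance at least
$r/|u|\ge\sigma/(24M^3)$ from the decision boundaries of $\X$. Since $|v|\le2M$ and
$|h|\ge1/(80M)$,
\[
|v/h-v/u|\le6400M^3\theta\sigma<\sigma/(24M^3).
\]
Hence one symbol $\xi_t$ is nearest to $v/h$ for all $v\in B_t$ and all $h\in U$.

The density of $y_t$ on $B_t$ is at least $1/(2\pi\sigma^2)$. We may therefore
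generate the samples independently as follows. With probability $p=1/(32M^2)$, draw
$y_t$ uniformly from $B_t$; otherwise draw it from the remaining part of its law.
Let $I$ be the set of indices drawn in the first way. The event $|I|<pT/2$ has
probability at most $e^{-pT/8}$, so it contributes $O(T^2e^{-pT/8})\le C$ to the
expectation. If $T<16/p$, the bound $O(T^2)\le C$ already suffices. We may thus
assume $|I|\ge pT/2\ge8$.

Condition on $I$ and on the samples outside $I$. For $t\in I$ and $h\in U$, sample
$t$ contributes $|y_t-h\xi_t|^2$ to $F(h)$. So on $U$, up to a term independent of
$h$, the function $F$ equals $F_Z$, where
\[
F_z(h)=F_0(h)-2\re(\bar hz),\qquad Z=\sum_{t\in I}\bar\xi_t(y_t-v_t),
\]
and $F_0$ is a continuous function fixed by the conditioning. Put
$\mu=\sigma\sqrt T$. Appendix~\ref{app:density} shows that $Z$ has a density
satisfying
\begin{equation}\label{eq:density}
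f_Z(z)\le C\mu^{-2}(1+|z|/\mu)^{-4}.
\end{equation}

\emph{Step 3: Counting.} Say that $q$ is active \emph{for $z$} if (\ref{eq:active})
holds for some $h\in U$ with $F_z$ in place of $F$. For $v\in\mathbb C$ put
$z_q(v)=v-\sqrt T(q-u)$. We claim that, for each $v$, at most nine grid points $q$
are active for $z_q(v)$.

Let $P$ minimize $F_v(h)+\sqrt T|h-u|^2$ over $U$. For every $q$, with $z=z_q(v)$,
this function differs by a constant from $F_z(h)+\sqrt T|h-q|^2$. So $P$ minimizes
the latter too. If $q$ is active for $z$, comparison with the point $h$ in
(\ref{eq:active}) gives
\[
\min_UF_z+\sqrt T|P-q|^2\le F_z(P)+\sqrt T|P-q|^2\le\min_UF_z+2\sqrt T\rho^2 .
\]
Thus $|q-P|\le\sqrt2\rho$. Since $P$ does not depend on $q$, the claim follows.

Active points have $|z_q(v)-v|\le2\mu$. Substituting $z=z_q(v)$ separately for each
$q$, we find that the conditional expected number of active points is
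\[
\int\sum_q1\{q\text{ is active for }z_q(v)\}\,f_Z(z_q(v))\,dv
\le9\int\sup_{|z-v|\le2\mu}f_Z(z)\,dv .
\]
By (\ref{eq:density}), this is at most $C$.
\end{IEEEproof}

\subsection{Algorithm}\label{sec:alg}

The basic operation is to estimate $G$ on a grid while reading each line only once.
Divide a square $Q$ of side $\rho$ into $K^2$ cells of side $\delta=\rho/K$, and call
their centers the \emph{test points} of $Q$.

\begin{lemma}\label{lem:grid}
From a description of $Q$ we can compute, in $O(|\mathcal L(Q)|+K^3)$ time, values
$\tilde G(z)$ at all test points such that
\[
0\le G(z)-\tilde G(z)\le2\delta\,W(z,\delta).
\]
\end{lemma}
\begin{IEEEproof}
Let $z_Q$ be the center of $Q$. For $\ell\in\mathcal L(Q)$ write
$\ell(\lambda)/\omega(\ell)=\re((\lambda-z_Q)\nu)+a$, where $|\nu|=1$ and $|a|\le\rho$.
Round both components of $\nu$ to the nearest multiple of $1/K$, and round $a$ to
the nearest multiple of $\delta$. Call the resulting affine function $\tilde\ell$ the
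\emph{proxy} of $\ell$. It satisfies
\begin{equation}\label{eq:proxy}
|\tilde\ell-\ell/\omega(\ell)|\le\delta\quad\text{on }Q .
\end{equation}
With the convention $\sgn0=1$, define
\[
\tilde G(z)=A_Q(z)+\sum_{\ell\in\mathcal L(Q)}\sgn(\tilde\ell(z))\,\ell(z).
\]
A term of this sum differs from $|\ell(z)|$ only if $\dist(z,\ell)\le\delta$. In that
case it is smaller by at most $2\delta\omega(\ell)$. This proves the error bound.

Call the lines with a common proxy a \emph{bundle}. Since $\nu$ lies on a circle,
there are $O(K^2)$ bundles. One pass over the list, using an array of size $O(K^3)$,
gives the sum of the affine functions $\ell$ in each bundle. Along a row of test
points each proxy changes sign at most once, at a position found in constant time.
Record the resulting changes in the three coefficients of $\tilde G$ at these
positions, and take running sums. This costs $O(K^2)$ for each of the $K$ rows.
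\end{IEEEproof}

The algorithm is given in Table~\ref{tab:alg}. Its parameters are
\[
J=\lceil T^{1/16}\rceil,\quad K=J^5,\quad \rho_j=6MJ^{-j},\quad
\delta_j=\rho_{j-1}/K=\rho_j/J^4,\quad \eta_j=156M^4T\delta_j^2 .
\]
We alternate its steps with those of a full search of $Q_0$, and stop when either
finishes. If $K<12M^2$, we use only the full search; in that case $T\le C$.

\begin{table}[ht]
\centering\normalsize
\begin{tabular}{|rp{0.8\linewidth}|}
\hline
1 & Normalize $\y$. The only square kept in round $0$ is $Q_0=[-3M,3M]^2$.\\
2 & \textbf{for} $j=1,\ldots,16$ \textbf{do}\\
3 & \quad Compute $\tilde G$ at the test points of each square kept in round $j-1$.\\
4 & \quad Give each test point $z$ with $|z|\ge1/(2M)$ the score $\tilde G(z)/|z|^2$.\\
5 & \quad Mark the points whose score is within $\eta_j$ of the best score of this round.\\
6 & \quad Split each square into $J^2$ squares of side $\rho_j$.\\
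7 & \quad Keep those that contain a marked point, and compute their descriptions.\\
8 & Run a full search of each square kept in round $16$.\\
9 & \textbf{return} $NN(\lambda\y)$, where $\lambda$ is interior to the best cell found.\\
\hline
\end{tabular}
\caption{Noncoherent QAM and PAM detection over complex channels}\label{tab:alg}
\end{table}

In rounds $j\ge2$, the description of a kept square is computed by scanning the
list of its parent. In round $1$ we avoid listing all the lines, so that the cost
per sample does not depend on $M$. Here
$\ell/\omega(\ell)=\re(\lambda w/|w|)-b/|w|$. Group the numbers $w$ by two keys:
$w/|w|$ rounded as in Lemma~\ref{lem:grid}, and $1/|w|$ rounded to the nearest
multiple of $\delta_1/M$. If $1/|w|>3M$, use $\infty$ as the second key. The lines of
such a group with $b\ne0$ miss $Q_0$ and are absorbed into its affine part. Every
other pair of a group and a value $b$ is a bundle with a proxy satisfying
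(\ref{eq:proxy}). It does no harm if some of its lines miss $Q_0$. All the required
sums follow from the size of each group and the sum of its members. There are at
most $CK^2$ bundles, so line~3 costs $O(T)+CK^3$ in round $1$.

To describe a square $Q$ kept in round $1$, go through these bundles. If
$|\tilde\ell|>\delta_1$ throughout $Q$, all lines of the bundle have the same constant
sign on $Q$, and their signed sum is added to $A_Q$. Otherwise all its lines pass
within $2\delta_1$ of $Q$, and we examine them one by one.

\subsection{Optimality and Complexity}

\begin{theorem}\label{th:main}
For every $\y\ne\mathbf0$, the algorithm returns a GLRT-optimal codeword in
$O(M^2T^2)$ time. Moreover, there is an absolute constant $c_0$ with the following
property. Under (\ref{eq:model}), for all $h_0$, $\x_0$ and $\sigma>0$, the running
time is at most $c_0T+R$, where $R\ge0$ and
\[
\Ex R\le M^{c_0}T^{23/24}.
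\]
\end{theorem}
\begin{IEEEproof}
The worst-case bound comes from the full search of $Q_0$. We may assume $K\ge12M^2$,
so that $\delta_j\le1/(2M)$. In this proof $G$, $D$, $W$, $\Lo$ and $\lo$ refer to the
normalized vector $\y/s$, while $F$ refers to $\y$ as scaled in
Section~\ref{sec:limit}.

\emph{Correctness.} Suppose that a square kept in round $j-1$ contains $\lo$. This
holds for $j=1$ by Property~\ref{pr:annulus}. Let $z^*$ be the test point of a cell
containing $\lo$. Then $|z^*|\ge1/(2M)$, and $D(z^*)\le\Lo\delta_j^2/2$ by (\ref{eq:D}).
Property~\ref{pr:margin} gives $W(z^*,\delta_j)\le19\Lo\delta_j$. By
Lemma~\ref{lem:grid},
\begin{equation}\label{eq:score}
\tilde G(z^*)/|z^*|^2\ge\Lo-39\Lo\delta_j^2/|z^*|^2\ge\Lo-\eta_j .
\end{equation}
No score exceeds $\Lo$, so $z^*$ is marked. Since $J$ divides $K$, its whole cell lies
in a square kept in round $j$. By induction, one of the squares searched in line~8
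contains $\lo$, and the output is optimal.

\emph{Number of squares.} By (\ref{eq:score}), every point $z$ marked in round $j$ has
score at least $\Lo-2\eta_j$. Since $\delta_j\le\rho_jT^{-1/4}$, it follows that
\begin{equation}\label{eq:marked}
D(z)/|z|^2\le2\eta_j\le C\sqrt T\rho_j^2,\qquad 1/(2M)\le|z|\le5M .
\end{equation}
On $\Ev$, (\ref{eq:s}) shows that $h=s/z$ lies in $\mathcal H$. Also
$F(h)-\min F=s^2D(z)/|z|^2$. Hence $h\in S(\rho)$ for a deterministic $\rho=C\rho_j$,
which we may take to be at least $1/T$. The map $h\mapsto s/h$ is $C$-Lipschitz on
$\mathcal H$. So each of the $N(\rho)$ discs covering $S(\rho)$ accounts for at most $C$
kept squares. Let $V$ be the total number of squares kept in rounds $1$ to $16$.
Theorem~\ref{th:few} gives
\begin{equation}\label{eq:V}
\Ex[V1_{\Ev}]\le C .
\end{equation}

\emph{Number of lines.} Assume $\Ev$. Let $Q$ be kept in round $j\ge1$, and let $z\in Q$
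be marked. A line within $2\delta_j$ of $Q$ is within $2\rho_j$ of $z$. By
Property~\ref{pr:margin} and (\ref{eq:marked}), these lines have total weight at most
$CT\rho_j$. Let $\tau\in\{T^{-1/48},T^{-1/3}\}$. By (\ref{eq:small}) and (\ref{eq:s}), at
most $CT\tau^2$ lines have weight at most $2\tau$. The number of lines within
$2\delta_j$ of $Q$ is therefore at most
\[
CT(\rho_j/\tau+\tau^2).
\]
For every $j\ge1$ we have $\rho_j\le6MT^{-1/16}$, and the first choice of $\tau$ gives
$CT^{23/24}$. For $j=16$ we have $\rho_j\le6M/T$, and the second choice gives $CT^{1/3}$.

\emph{Total cost.} Normalization, the grouping in round $1$ and the final rounding
take $O(T)$ time, with an absolute constant. Also $K^3=O(T^{15/16})$. On $\Ev$, each
kept square costs at most $CT^{23/24}$ to describe and to process in the next round,
and each search in line~8 costs at most $CT^{2/3}$. So on $\Ev$ the remaining cost is at
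most $C(1+V)T^{23/24}$, and we apply (\ref{eq:V}). The event $\Ev^c$ contributes
$O(M^2T^2\Pr(\Ev^c))\le C$.
\end{IEEEproof}

Any detector must output $T$ symbols, so for fixed $M$ the expected complexity is of
optimal order. By Markov's inequality, the time is at most $(c_0+1)T$ with
probability at least $1-M^{c_0}T^{-1/24}$. The case $h_0=0$ is included. It covers the
choice of a QAM beamforming vector for an i.i.d.\ Rayleigh channel \cite{Beam}.

\section{Worst-Case Received Vectors}

It is natural to ask whether Theorem~\ref{th:main} holds without averaging over the
noise, as Theorem~\ref{th:real} does. The obstacle is that $G(\lambda)/|\lambda|^2$ can
be almost constant on a two-dimensional region, with small variations that encode a
combinatorial problem. Below, $\tilde O$ hides logarithmic factors.

\begin{theorem}\label{th:hard}
Fix $M\ge4$ and $0<\epsilon\le1$. Suppose that GLRT-optimal QAM detection, or PAM
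detection over complex channels, takes $O(T^{2-\epsilon})$ time on all inputs with
$O(\log T)$ bits per sample. Then for all $k\ge4$ and $n$, one can decide in time
$\tilde O(k^{20}n^{2-\epsilon})$ whether a set $A\subseteq\{1,\ldots,n\}$ contains a
nonconstant $k$-term arithmetic progression.
\end{theorem}

The proof is in Appendix~\ref{app:hard}. Progression detection was proposed as a source
of quadratic lower bounds in \cite{DFG}. Fischer \cite{Fischer} applied it to geometric
problems by viewing a progression as $k$ collinear points, and our construction uses
the dual picture of $k$ concurrent lines. For each fixed $k$, the quadratic hypothesis
is now known to be false: \cite[Theorem~5]{ALPPW} gives time $O(n^{2-2\epsilon_k/k})$
for some $\epsilon_k\in(0,1]$. We know of no algorithm whose exponent stays bounded away
from $2$ as $k$ grows. Theorem~\ref{th:hard} shows that a truly subquadratic detector
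would supply one, and that a linear-time detector would give time $\tilde O(n)$ for
every fixed $k$. It is a reduction and does not give an unconditional lower bound.

\section{Conclusion}

Under the block-fading model, exact noncoherent detection of square QAM and PAM has the
same order of expected complexity as coherent detection, at every SNR. Over real
channels, linear time holds for every input. The results are asymptotic. The
lower-order constants are large, and we claim no speedup at the short block lengths
simulated in \cite{RCC}. The worst-case exponent over complex channels remains open.

\appendices

\section{Density of the Linear Term}\label{app:density}

We prove (\ref{eq:density}). The summands of $Z$ are independent, and each is uniform on
a centered disc whose radius lies between $r$ and $\sigma$. The uniform law on the unit
disc has characteristic function $\varphi(\zeta)=2J_1(|\zeta|)/|\zeta|$, where $J_1$ is
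the Bessel function. This function is $1-|\zeta|^2/8+O(|\zeta|^4)$ near zero, has modulus
less than $1$ away from zero, and is $O(|\zeta|^{-3/2})$ at infinity. Hence
$|\varphi(\zeta)|\le(1+c|\zeta|^2)^{-1/2}$ for an absolute $c>0$. By Fourier inversion, a
sum of $l\ge4$ of the summands has density at most
\[
\frac1{4\pi^2}\int_{\mathbb R^2}(1+cr^2|\zeta|^2)^{-l/2}\,d\zeta=O\bigl(1/(lr^2)\bigr).
\]

Split $I$ as evenly as possible, and write $Z=Z_1+Z_2$ accordingly. Each part has at least
$\max(4,pT/8)$ summands, so its density is at most $C\mu^{-2}$. If $Z_1+Z_2=z$, then one of
the parts has modulus at least $|z|/2$. Splitting the convolution integral in this way gives
\[
f_Z(z)\le C\mu^{-2}\bigl[\Pr(|Z_1|\ge|z|/2)+\Pr(|Z_2|\ge|z|/2)\bigr].
\]
Finally, $\Ex|Z_1|^4$ and $\Ex|Z_2|^4$ are at most $3\mu^4$, and Markov's inequality gives
(\ref{eq:density}).

\section{Encoding Arithmetic Progressions}\label{app:hard}

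We prove Theorem~\ref{th:hard}. Implied constants here may depend on $M$.

It suffices to solve the following problem for even $k$: given nonempty sets
$A_1,\ldots,A_k\subseteq\{1,\ldots,n\}$, decide whether some choice of $a_j\in A_j$ is an
affine function of $j$. To see this, fix a binary digit. Let $A_1$ and $A_2$ consist of the
elements of $A$ in which that digit is $0$ and $1$ respectively, and let the other sets
equal $A$. Every solution is a nonconstant progression in $A$, and every increasing
progression is a solution for one of the $O(\log n)$ digits. For odd $k$, append the set
$\{1,\ldots,2n\}$ and double $n$.

\emph{Parameters.} Reindex the sets, in order, by the odd integers $q$ with $|q|<k$. Put
$w_q=2+iq$ and
\[
u_q=\re(\lambda w_q)=2\re\lambda-q\im\lambda .
\]
As $\lambda$ varies, $(u_q)$ ranges over all real affine functions of $q$. Let $\gamma_q=3$
for $|q|\ge3$, let $\gamma_{\pm1}=\sum_{q\ge3}(q^2-4)\ge5$, and put
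$\Gamma=4\sum_q\gamma_q=O(k^3)$. Then $\sum_q\gamma_qq=0$ and $\sum_q\gamma_qq^2=\Gamma$, so
\begin{equation}\label{eq:iso}
\sum_q\gamma_qu_q^2=\Gamma|\lambda|^2,\qquad 2\sum_q\gamma_qw_q=\Gamma .
\end{equation}
Let $\kappa=1/(c_1k^4)$, where $c_1$ is a sufficiently large integer depending only on $M$.
Set
\[
N=(\Gamma+1)n/\kappa,\quad\Delta=\kappa/n,\quad L_0=8N\Gamma,\quad
p_a=\sqrt{\lfloor N(2+a\Delta)^2\rfloor/N}\quad(1\le a\le n).
\]
The $p_a$ are increasing and lie in $[2,2+\kappa]$. Each $Np_a^2$ is an integer, and
\begin{equation}\label{eq:pa}
|p_a-2-a\Delta|\le1/(4N).
\end{equation}
Let $P_q=\{p_a:a\in A_q\}$ and $\pi_q=\min P_q$.

\emph{Samples that encode the sets.} For each $q$ and each pair $a<a'$ of consecutive
elements of $A_q$, include $N\gamma_q(p_{a'}^2-p_a^2)$ copies of the sample
$4w_q/(p_a+p_{a'})$. There are $O(\kappa L_0)$ such samples.

Let $\mathcal D$ be the disc $|\lambda-1|\le1/(10Mk)$. For $\lambda\in\mathcal D$ and a sample
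$y_t$ of family $q$, we have $|\lambda y_t-w_q|<1$. So the nearest symbol is $\xi_t$ or
$\xi_t+2$, where $\xi_t$ is a fixed symbol with real part $1$. The sample contributes
\[
2\re(\lambda\bar\xi_ty_t)-|\xi_t|^2+(4\re(\lambda y_t)-8)_+
\]
to $G(\lambda)$. The last terms, summed over family $q$, telescope:
\begin{equation}\label{eq:tele}
16N\gamma_q\sum_{a<a'}(p_{a'}-p_a)\Bigl(u_q-\frac{p_a+p_{a'}}2\Bigr)_+
=8N\gamma_q\bigl[(u_q-\pi_q)^2-\dist(u_q,P_q)^2\bigr].
\end{equation}

\emph{Samples that fix the channel.} With $t$ ranging over the samples above, define
\[
E=8N\sum_q\gamma_q\pi_q^2-\sum_t|\xi_t|^2,\qquad
\zeta=\frac1E\Bigl(8N\sum_q\gamma_q\pi_qw_q-\sum_t\bar\xi_ty_t\Bigr).
\]
By (\ref{eq:iso}), $E=(1+O(\kappa))L_0$ and $\zeta=1+O(k\kappa)$. Also $E/|\chi|^2$ is an
integer. With $m=M-1$, write $E/|\chi|^2=H_1+m^2H_2$, where $H_1$ and $H_2$ are positive
integers of order $L_0$. Include $H_1$ copies of $\zeta\chi$ and $H_2$ copies of
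$\zeta m\chi$. The total length is $T=\Theta(L_0)=O(k^{10}n)$.

For $\lambda\in\mathcal D$, the new samples are rounded to $\chi$ and $m\chi$, and together they
contribute $E(2\re(\lambda\zeta)-1)$ to $G$. Adding all contributions and using
(\ref{eq:iso}) and (\ref{eq:tele}), we obtain
\begin{equation}\label{eq:flat}
G(\lambda)=L_0|\lambda|^2-8N\sum_q\gamma_q\dist(u_q,P_q)^2\qquad(\lambda\in\mathcal D).
\end{equation}

\emph{An optimum lies in $\mathcal D$.} The new samples contribute nothing to $F(\zeta)$, so
$F(\ho)\le F(\zeta)=O(k^2\kappa L_0)$. Hence there are symbols $x,x'$ with
\[
\ho x=\zeta\chi+O(k\sqrt\kappa),\qquad\ho x'=\zeta m\chi+O(k\sqrt\kappa).
\]
There are finitely many ratios of symbols, so for large $c_1$ this forces $x'=mx$. Then
$|x|=|\chi|$. After a rotational symmetry of the constellation we may take $x=\chi$, which
gives $\lo=1+O(k\sqrt\kappa)\in\mathcal D$. Thus $\Lo$ is the maximum of
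$G(\lambda)/|\lambda|^2$ over $\mathcal D$, where $1/2\le|\lambda|^2\le3/2$.

\emph{The gap.} Suppose that $a_q\in A_q$ is affine in $q$. Choose $\lambda$ with
$u_q=2+a_q\Delta$ for all $q$. The equations for $q=\pm1$ show that $|\lambda-1|\le\kappa$. By
(\ref{eq:pa}) and (\ref{eq:flat}),
\[
\Lo\ge L_0-\Gamma/(4N).
\]
Suppose instead that there is no such choice. Given $\lambda\in\mathcal D$, let $p_{a_q}$ be a
point of $P_q$ nearest to $u_q$. Some second difference of $(a_q)$ is a nonzero integer, while
all second differences of $(u_q)$ vanish. So $|u_q-2-a_q\Delta|\ge\Delta/4$ for some $q$. Since
$\Delta=(\Gamma+1)/N$, (\ref{eq:pa}) gives $\dist(u_q,P_q)\ge\Gamma/(4N)$. By (\ref{eq:flat}),
\[
\Lo\le L_0-\Gamma^2/N .
\]

In both cases $\Lo$ differs from the threshold $L_0-\Gamma/N$ by more than $1/N$. Now round
every sample to within $T^{-3}$, which needs $O(\log T)$ bits. This changes each
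$\sqrt{L(\x)}$ by at most $T^{-5/2}$, and so changes $\Lo$ by $O(T^{-2})$. That is less than
$1/N$ for large $c_1$. The rounded vector can be constructed in time $\tilde O(T)$. One call to
the detector, followed by a comparison of its metric with the threshold, decides the instance.
This proves Theorem~\ref{th:hard}.

\end{document}
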